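\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\sou}{\mathsf s}
\newcommand{\tar}{\mathsf t}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Remark}{\medskip\noindent{\sc Remark}\ \ }

\begin{document}

\title{Actions proper on one fiber and symplectic stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F:M\to P$ be the momentum map of a Hamiltonian action of a Lie group
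or, more generally, of an arbitrary quasi-symplectic groupoid. The reduced
spaces are known to be symplectic stratified spaces when the group acts
properly on $M$, and when the groupoid is a proper symplectic groupoid. We
show that it is enough for the isotropy group of $\alpha\in P$ to act
properly on the single fiber $F^{-1}(\alpha)$. We also show that the reduced
space is then isomorphic, globally and not only locally, to the reduction at
zero of a Hamiltonian action of a compact group. Both results come from a
coisotropic embedding theorem for singular level sets.
\end{abstract}

\section*{Introduction}

Let a Lie group $H$ act on a symplectic manifold $M$ with equivariant
momentum map $F:M\to\fh^*$. The theorem of Marsden and Weinstein \cite{MW}
and Meyer \cite{Me} says that $F^{-1}(\alpha)/H_\alpha$ is a symplectic
manifold if the isotropy group $H_\alpha$ acts freely and properly on
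$F^{-1}(\alpha)$. The hypothesis concerns one fiber only. The theorem also
survives when the notion of momentum map is widened. Mikami and Weinstein
\cite{MiW} proved it for actions of symplectic groupoids, and Xu \cite{Xu}
for quasi-symplectic groupoids. The last setting contains the momentum maps
of Lu \cite{Lu} for complete Poisson Lie groups and the group valued momentum
maps of \cite{AlMM}.

When the action is not free, the known theorems ask for much more. After the
work of Arms, Marsden and Moncrief \cite{ArMM}, Sjamaar and Lerman \cite{SL}
proved that the reduced spaces of a compact group are symplectic stratified
spaces. Bates and Lerman \cite{BL} proved the same for
$F^{-1}(H\cdot\alpha)/H$ when $H$ acts properly on all of $M$ and the orbit
$H\cdot\alpha$ is locally closed. They showed that this space is
\emph{locally} isomorphic to a reduction at zero by a compact group. The
condition on the orbit can be avoided by working with
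$F^{-1}(\alpha)/H_\alpha$; see Ortega and Ratiu \cite{OR}, and also
\cite{CS}. Diez and Rudolph \cite{DR} treat proper group actions in infinite
dimensions. For groupoids the closest result is due to Mol \cite{Mol}, who
gives a normal form and a stratification for Hamiltonian actions of
\emph{proper} symplectic groupoids. Such groupoids, and proper
quasi-symplectic ones as well, are locally equivalent to the cotangent
groupoid of a compact group by a theorem of Zung \cite{Zu}. In all these
works the structure of a fiber is read off from a proper action on a
neighborhood of it.

We prove singular reduction under the hypothesis of regular reduction with
the word ``freely'' deleted (Theorem~\ref{thm.main}). Nothing is assumed
about the groupoid, about the orbit of $\alpha$, or about the action on
nearby fibers. We also strengthen the conclusion: the whole reduced space is
the reduction at zero of a Hamiltonian action of a unitary group
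(Theorem~\ref{thm.compact}).

The difficulty is that the isotropy group $G$ of $\alpha$ in a groupoid does
not act on $M$. It acts only on the fiber, which is singular, and the target
$P$ need not be linearizable at $\alpha$. We observe that $G$ does act
``modulo the equations of the fiber,'' and we prove that this is enough to
realize the fiber as the zero level of an ordinary proper Hamiltonian
$G$-manifold, in an essentially unique way. This extends the coisotropic
embedding theorem of Gotay \cite{Go} to singular zero levels.

Several ideas are borrowed. We use Bochner's averaging, Moser's deformation
argument, Sternberg's minimal coupling, and the frame bundle construction
familiar from orbifolds. The loci of Section~2 are those of $C^\infty$
algebraic geometry \cite{MR}, and our equivalence relation on closed two
forms is in the spirit of Joyce's d-critical loci \cite{Jo}. The local step,
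Proposition~\ref{prop.local}, has algebraic relatives in the \'etale local
structure theorems for $0$-shifted symplectic stacks of Halpern-Leistner
\cite{HL} and Park \cite{Pa}. For a derived approach to smooth reduction see
\cite{Sh}. We make no use of derived geometry.

The argument runs as follows.
\begin{enumerate}
\item We define the reduced space, its smooth functions and its pieces.
\item We isolate three properties of a fiber of a momentum map that make
sense modulo its equations, and call an object with these properties a
Hamiltonian locus.
\item We show that near each orbit a proper Hamiltonian locus is the zero
level of a standard model.
\item We glue the models by means of a uniqueness theorem, which is proved in
the appendix. The stratification theorem follows.
\item Finally we replace $G$ by a unitary group.
\end{enumerate}

\section{The reduced space and its functions}

Manifolds are second countable and, with the possible exception of the arrow
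space of a groupoid, Hausdorff. The manifolds that we construct may have
components of different dimensions. A Hamiltonian $G$-manifold
$(N,\omega,\mu)$ is a symplectic $G$-manifold with an equivariant momentum
map, $\iota_{\xi_N}\omega=d\mu_\xi$. We call it \emph{proper} if the action
is proper, and we write $N_0=\mu^{-1}(0)/G$.

A \emph{quasi-symplectic groupoid} \cite{Xu,BCWZ} is a Lie groupoid
$\Gamma\rightrightarrows P$, with source $\sou$ and target $\tar$, together
with a multiplicative two form $\Omega$ on $\Gamma$ and a closed three form
$\phi$ on $P$. One requires that $d\Omega=\tar^*\phi-\sou^*\phi$, that
$\dim\Gamma=2\dim P$, and that
$\ker\Omega\cap\ker d\sou\cap\ker d\tar=0$ at the units. A \emph{Hamiltonian
$\Gamma$-space} is a manifold $M$ with a two form $\omega$ and an action
$\mathsf a:\Gamma\times_PM\to M$ along a map $F:M\to P$, such that
\begin{equation}\label{eq.ham}
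d\omega=F^*\phi,\qquad
\mathsf a^*\omega=\pr_\Gamma^*\Omega+\pr_M^*\omega,\qquad
\ker\omega\cap\ker dF=0 .
\end{equation}
Symplectic groupoids are the case where $\phi=0$ and $\Omega$ is
nondegenerate. A Hamiltonian $H$-manifold is a Hamiltonian space for
$T^*H=H\ltimes\fh^*$. For the other examples named in the introduction see
\cite{Xu}.

Fix $\alpha\in P$. Let $\mathcal O$ be its orbit and
$G=\sou^{-1}(\alpha)\cap\tar^{-1}(\alpha)$ its isotropy group. The Lie group
$G$ acts continuously on $Z=F^{-1}(\alpha)$, and the \emph{reduced space} is
the topological space
$$
M_\alpha:=Z/G .
$$
A function on an open subset of $M_\alpha$ is \emph{smooth} if its pull-back
to $Z$ is, near each point, the restriction of a smooth function on $M$. For
a subgroup $K$ of $G$ let $Z_{(K)}$ be the set of points of $Z$ whose
stabilizer is conjugate to $K$. The \emph{pieces} of $M_\alpha$ are the
connected components of the sets $Z_{(K)}/G$.

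Our only hypothesis will be that $G$ acts properly on the topological space
$Z$. Even for group actions this is weaker than properness near $Z$.

\begin{example}
Let $\R$ act on the plane by the flow of $h=p^2/2-1/(1+q^2)$. The level $h=0$
consists of two closed, unbounded trajectories, and the action on it is free
and proper. Every invariant neighborhood of this level contains periodic
trajectories, so the action is proper on no such neighborhood. Taking the
product with a symplectic representation of a compact group gives examples
with singular reduced spaces.

The hypothesis cannot simply be omitted. Let $h\ge0$ be a smooth function on
the plane, constant outside a compact set, whose zero set is a Cantor set.
Its flow fixes $h^{-1}(0)$ pointwise, so the reduced space is a Cantor set.
Compactness of the stabilizers is not enough either, as the irrational flow
of \cite[Example 1]{BL} shows.
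\end{example}

\subsection*{Digression: four facts about proper actions}

\noindent 1. A proper $G$-manifold $N$ has compact stabilizers, slices,
invariant partitions of unity and invariant metrics. If it is symplectic it
has an invariant adapted almost complex structure \cite{BL}. The space $N/G$
is locally compact, second countable and Hausdorff, hence metrizable. The
same holds for the quotient of any locally compact, second countable
Hausdorff space by a proper action. An invariant function on a closed
invariant subset of $N$ that extends smoothly near each point extends to an
invariant smooth function on $N$: restrict local extensions to slices,
average, and use a partition of unity.

\medskip\noindent 2. Let $K\subset G$ be a compact subgroup,
$\fg=\fk\oplus\fm$ a $K$-invariant splitting, and $(V,\omega_V)$ a symplectic
representation of $K$ with quadratic momentum map $\mu_V$. For a small
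invariant ball $B\subset\fm^*\times V$, the \emph{tube} $G\times_KB$ is a
proper Hamiltonian $G$-manifold with momentum map
\begin{equation}\label{eq.mgs}
\mu([g,\eta,v])=g\cdot(\eta+\mu_V(v)).
\end{equation}
The pull-back of its symplectic form by $(g,v)\mapsto[g,0,v]$ is
$\omega_V-d\langle\mu_V,\theta_\fk\rangle$, where $\theta_\fk$ is the
$\fk$-component of the left invariant Maurer--Cartan form. In a proper
Hamiltonian $G$-manifold, the orbit of any $z\in\mu^{-1}(0)$ has a
neighborhood isomorphic to a tube, with $K=G_z$ and
$V=\ker d\mu_z/T_z(G\cdot z)$. This is the normal form of Marle and of
Guillemin and Sternberg; see \cite[Section 2]{BL}.

\medskip\noindent 3. Let $S$ be an invariant subset of an orthogonal
representation of $K$, with $0\in S$, and put
$S_\epsilon=\{b\in S:|b|<\epsilon\}$. Let $\Phi$ be a continuous equivariant
map from $G\times_KS$ to a metrizable proper $G$-space. If $\Phi$ is
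injective near $[e,0]$ and $\Phi[e,0]$ has stabilizer $K$, then $\Phi$ is
injective on $G\times_KS_\epsilon$ for small $\epsilon$. Otherwise there
would be pairs of distinct points $[g_j,b_j]$, $[e,b_j']$ with the same image
and $b_j,b_j'\to0$. By properness a subsequence of $g_j$ converges, and the
limit lies in $K$. Then both sequences of points tend to $[e,0]$, a
contradiction.

\medskip\noindent 4. Let $X$ be a quotient as in fact 1. Suppose that a
family of open sets covers $X$ and is closed under passing to open subsets,
under unions of two sets, and under countable disjoint unions. Then $X$
belongs to the family. Indeed, every relatively compact open set does. If
$u:X\to[0,\infty)$ is continuous and proper, the sets $u^{-1}(j-1,j+1)$ with
$j$ even are disjoint, so are those with $j$ odd, and together they cover
$X$.

\section{Structure of the reduced space}

We can now state the main result. By an \emph{isomorphism} of reduced spaces
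we mean a homeomorphism that identifies the smooth functions and maps pieces
symplectomorphically onto pieces.

\begin{theorem}\label{thm.main}
Let $\Gamma\rightrightarrows P$ be any quasi-symplectic groupoid,
$(M,\omega,F)$ a Hamiltonian $\Gamma$-space, and $\alpha$ any point of $P$.
Suppose that the isotropy group $G$ of $\alpha$ acts properly on
$Z=F^{-1}(\alpha)$. Then:
\begin{enumerate}
\item Each $Z_{(K)}$ is a submanifold of $M$, each $Z_{(K)}/G$ is a manifold,
and $\omega$ descends to a symplectic form on it. The decomposition of
$M_\alpha$ into pieces is locally finite.
\item The algebra $C^\infty(M_\alpha)$ has a Poisson bracket for which the
inclusions of the pieces are Poisson maps. The Hamiltonian flows on the
pieces of a function in $C^\infty(M_\alpha)$ fit together into a continuous
local flow on $M_\alpha$.
\item For $x\in Z$ the space $V=\ker dF_x/T_x(G\cdot x)$ is a symplectic
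representation of the compact group $G_x$. A neighborhood of the class of $x$
in $M_\alpha$ is isomorphic to a neighborhood of the class of the origin in
$\mu_V^{-1}(0)/G_x$. In particular the pieces form a locally Whitney regular
stratification.
\end{enumerate}
\end{theorem}

We shall use the following case as known. For a proper Hamiltonian
$G$-manifold $N$, assertions 1--3 hold for $N_0$ with the algebra
$C^\infty(N)^G|_{\mu^{-1}(0)}$
\cite[Theorem 7, Corollary 14, Theorem 15 and the discussion after it]{BL}.
The plan is to construct such an $N$ whose zero level is $Z$. For this we
have to remember the equations of $Z$ as well as its points.

\subsection*{Digression: Hamiltonian loci}

A \emph{locus} is a manifold $M$ with a locally finitely generated sheaf of
ideals $\I\subset C^\infty_M$. We use the same letter $Z$ for the locus and
for the zero set of $\I$. Only a neighborhood of this set matters. We write
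$\beta\equiv0$ if $\beta$ is a function, form or vector field whose
coefficients lie in $\I$. Two smooth maps into a manifold are
\emph{congruent}, $\varphi\equiv\varphi'$, if they agree on $Z$ and their
components in charts differ by elements of $\I$ near each point of $Z$. By
Hadamard's lemma this does not depend on the charts, and it implies
$u\circ\varphi\equiv u\circ\varphi'$ for every smooth map $u$.

A \emph{morphism} $(M,\I)\to(M',\I')$ is given near each point of $Z$ by a
smooth map $\varphi$ with $\varphi^*\I'\subset\I$. These local
\emph{representatives} must be congruent on overlaps, and congruent maps
represent the same morphism. Morphisms can be composed. The tangent space of a
locus is
$$
T_xZ=\bigcap_{u\in\I_x}\ker du_x ,
$$
and a morphism has a well defined derivative on it. If $Q$ is a manifold,
$Q\times Z$ is the locus in $Q\times M$ whose ideal is generated by $\I$.
Since the generators do not depend on the point of $Q$, a congruence on
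$Q\times Z$ may be differentiated along $Q$. If $Q$ is compact it may also be
integrated over $Q$.

Two closed two forms are \emph{equivalent}, $\omega\sim\omega'$, if near each
point of $Z$ we have $\omega-\omega'=d\beta$ with $\beta\equiv0$. Pull-back
by a representative of a morphism respects equivalence.

\begin{lemma}\label{lem.class}
Equivalent forms agree on $T_xZ$ for all $x\in Z$. If $\varphi\equiv\varphi'$
and $\omega$ is a closed two form on the target, then
$\varphi^*\omega\sim\varphi'^*\omega$.
\end{lemma}

\begin{proof}
For $u\in\I$ and a one form $\gamma$ we have $d(u\gamma)=du\wedge\gamma$ at
$x$, and this vanishes on $T_xZ$. For the second claim put
$\varphi_t=(1-t)\varphi+t\varphi'$ in a chart. Then
$$
\varphi'^*\omega-\varphi^*\omega
=d\int_0^1\omega_{\varphi_t}(\varphi'-\varphi,\,d\varphi_t(\cdot))\,dt ,
$$
and the integral is $\equiv0$.
\end{proof}

So the statement $\varphi^*\omega'\sim\omega$ makes sense for a morphism
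$\varphi$.

An \emph{action} of a Lie group $G$ on a locus is a morphism
$a:G\times Z\to Z$ for which the two axioms of an action hold as identities
of morphisms. We call it proper if the action on the zero set is proper.
Differentiating $a(\exp t\xi,\cdot)$ at $t=0$ in a chart gives a local vector
field $\xi_M$, well defined up to congruence. An equivariant morphism
$\varphi$ satisfies $d\varphi(\xi_M)\equiv\xi_{M'}\circ\varphi$. The
stabilizer $G_x$ acts linearly on $T_xZ$. Its Lie algebra is
$\fg_x=\{\xi:\xi_M(x)=0\}$, because the velocity of the curve
$\exp(t\xi)\cdot x$ is the image of $\xi_M(x)$ under the derivative of
$a(\exp t\xi,\cdot)$. We put $\fg\cdot x=\{\xi_M(x):\xi\in\fg\}\subset T_xZ$.

\begin{definition}
A \emph{Hamiltonian $G$-locus} is a locus $(M,\I)$ with an action $a$ of $G$
and a closed two form $\omega$ on $M$ such that:
\begin{itemize}
\item[(H1)] $a^*\omega\sim\pr_M^*\omega$ on $G\times Z$;
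\item[(H2)] for each $x\in Z$ the kernel of $\omega|_{T_xZ}$ is $\fg\cdot x$;
\item[(H3)] near each $x\in Z$ the ideal $\I$ is generated by functions
$y_1,\dots,y_c$ with independent differentials at $x$, together with
functions $f_\xi$ that depend linearly on $\xi\in\fg_x$ and satisfy
$\iota_{\xi_M}\omega\equiv df_\xi$.
\end{itemize}
An \emph{isomorphism} of Hamiltonian loci is an equivariant isomorphism of
loci $\psi$ with $\psi^*\omega'\sim\omega$.
\end{definition}

The \emph{zero locus} of a Hamiltonian $G$-manifold is defined by the ideal
generated by the components of $\mu$. It is a Hamiltonian locus, as a special
case of Proposition~\ref{prop.fiber} below. The next two theorems say that
for proper actions there are no other examples, and that the zero locus
determines its neighborhood.

\begin{theorem}[Existence of embeddings]\label{thm.exist}
Every proper Hamiltonian $G$-locus is isomorphic to the zero locus of a
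proper Hamiltonian $G$-manifold.
\end{theorem}

\begin{theorem}[Uniqueness of embeddings]\label{thm.unique}
Every isomorphism between the zero loci of two proper Hamiltonian
$G$-manifolds is represented by an equivariant symplectomorphism between
invariant neighborhoods of the zero levels that intertwines the momentum
maps.
\end{theorem}

Theorem~\ref{thm.unique} is proved in the appendix, without using
Theorem~\ref{thm.exist}.

\subsection*{From the fiber to a Hamiltonian manifold}

We return to a Hamiltonian $\Gamma$-space. Replace $P$ by a coordinate ball
centered at $\alpha$, and restrict $\Gamma$ and $M$ to it. Then $\phi=d\chi$
for some two form $\chi$. Replace $\omega$ by $\omega-F^*\chi$ and $\Omega$
by $\Omega-\tar^*\chi+\sou^*\chi$. All the axioms still hold, now with
$\phi=0$. Neither $G$, nor $Z$, nor the restriction of $\omega$ to $\ker dF$
has changed. So we may assume that $\omega$ and $\Omega$ are closed.

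\begin{proposition}\label{prop.fiber}
Let $\I$ be generated by the pull-backs by $F$ of the functions vanishing at
$\alpha$. Then $(M,\I,\omega)$ is a Hamiltonian $G$-locus. Moreover
$T_xZ=\ker dF_x$ and
\begin{equation}\label{eq.dim}
\dim T_xZ+\dim\fg\cdot x=\dim M-\dim\mathcal O .
\end{equation}
\end{proposition}

\begin{proof}
Since $\sou$ is a submersion, near any point of $G\times\{\alpha\}$ there is
a smooth map $\sigma$ from $G\times P$ to $\Gamma$ with
$\sou(\sigma(g,q))=q$ and $\sigma(g,\alpha)=g$. Near $(e,\alpha)$ we can also
arrange that $\sigma(e,q)=1_q$. Put
$$
a(g,m)=\sigma(g,F(m))\cdot m .
$$
Then $F(a(g,m))=\tar\sigma(g,F(m))$ and $\tar\sigma(g,\alpha)=\alpha$, so
$a^*\I\subset\I$. Two choices of $\sigma$ agree at $q=\alpha$, so by
Hadamard's lemma they give congruent maps $a$. The arrows
$\sigma(g,\tar\sigma(h,q))\,\sigma(h,q)$ and $\sigma(gh,q)$ also agree at
$q=\alpha$, so $a(g,a(h,m))\equiv a(gh,m)$. Thus $a$ is an action on the
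locus.

Let $A$ be the restriction of $\ker d\sou$ to the units. Define
$\rho=d\tar:A\to TP$, and define $\lambda:A\to T^*P$ by
$\lambda(\zeta)=(\iota_\zeta\Omega)|_{TP}$. Then $\fg=\ker\rho_\alpha$. Write
$\zeta\cdot m\in T_mM$ for the infinitesimal action of $\zeta\in A_{F(m)}$.
We have
\begin{equation}\label{eq.inf}
dF(\zeta\cdot m)=\rho(\zeta),\qquad
\omega(\zeta\cdot m,v)=\langle\lambda(\zeta),dF(v)\rangle ,
\end{equation}
the second by evaluating the middle equation of (\ref{eq.ham}) at
$(1_{F(m)},m)$ on $(\zeta,0)$ and $(dF(v),v)$. Since $\Omega$ is
multiplicative, (\ref{eq.inf}) also applies to the left action of $\Gamma$ on
itself, with $\Omega$ and $\tar$ in place of $\omega$ and $F$. This has three
consequences. First, $\Omega$ pulls back to zero on $G$. Second,
$\langle\lambda(\xi),\rho(\zeta)\rangle
=-\langle\lambda(\zeta),\rho(\xi)\rangle=0$ for $\xi\in\fg$ and
$\zeta\in A_\alpha$. Third, an element of $\fg$ killed by $\lambda$ lies in
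$\ker\Omega\cap\ker d\sou\cap\ker d\tar$, and so is zero. As
$\dim A_\alpha=\dim P$, it follows that $\lambda$ maps $\fg$ isomorphically
onto the annihilator of $\rho(A_\alpha)$.

We check (H1). By (\ref{eq.ham}),
$a^*\omega-\pr_M^*\omega=(\id\times F)^*\sigma^*\Omega$. The closed form
$\sigma^*\Omega$ pulls back to zero on $G\times\{\alpha\}$. The radial
homotopy in $P$ therefore gives it a primitive that vanishes at the points of
$G\times\{\alpha\}$. The pull-back of this primitive is $\equiv0$.

We check (H2). Clearly $T_xZ=\ker dF_x$, and by (\ref{eq.inf}) the kernel of
$\omega$ on this space contains $\fg\cdot x$. Conversely let $v$ be in that
kernel. Then $\iota_v\omega=\eta\circ dF_x$ for some $\eta\in T^*_\alpha P$.
For $\zeta\in A_\alpha$ we get
$\langle\eta,\rho(\zeta)\rangle=\omega(v,\zeta\cdot x)=0$. So
$\eta=\lambda(\xi)$ with $\xi\in\fg$, and
$v-\xi\cdot x\in\ker\omega\cap\ker dF=0$.

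We check (H3). A covector that annihilates the image of $dF_x$ annihilates
$\rho(A_\alpha)$, so it is $\lambda(\xi)$ for some $\xi\in\fg$. By
(\ref{eq.inf}) and (\ref{eq.ham}), $\lambda(\xi)\circ dF_x=0$ if and only if
$\xi\cdot x=0$. Hence the annihilator of the image of $dF_x$ is
$\lambda(\fg_x)$. Since $\dim\fg=\dim P-\dim\mathcal O$, this gives
(\ref{eq.dim}). For $\xi\in\fg_x$ let $u_\xi$ be the linear function on the
ball $P$ with differential $\lambda(\xi)$ at $\alpha$, and put
$f_\xi=u_\xi\circ F$. Complete a basis of the $u_\xi$ to a linear coordinate
system, and let the $y_i$ be the pull-backs of the added coordinates. Their
differentials at $x$ are independent, and together with the $f_\xi$ they
generate $\I$. Finally $\tilde\xi(q)=\frac d{dt}\big|_0\sigma(\exp t\xi,q)$
is a section of $A$ with $\tilde\xi(\alpha)=\xi$. By (\ref{eq.inf}),
$\iota_{\xi_M}\omega=F^*\lambda(\tilde\xi)$. This is $\equiv df_\xi$, because
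the one form $\lambda(\tilde\xi)-du_\xi$ vanishes at $\alpha$.
\end{proof}

We turn to Theorem~\ref{thm.exist}. The following lemma is the reason why the
singularities of a Hamiltonian locus are quadratic.

\begin{lemma}\label{lem.ray}
Let $f$ be a germ at $0$ of a smooth map from a vector space $V$ to $\R^k$,
with $f(0)=0$, and let $\J$ be the ideal generated by its components. Let
$q:V\to\R^k$ be homogeneous quadratic, with $dq\equiv df$ modulo $\J$. Then
the components of $q$ generate $\J$.
\end{lemma}

\begin{proof}
Write $dq=df+\Theta f$, where $\Theta$ is a matrix of one forms. Define an
invertible matrix $D(t,v)$, smooth in $(t,v)$, by
$\partial_tD=D\,\Theta_{tv}(v)$ and $D(0,v)=1$. Then
$$
\partial_t\big(D(t,v)f(tv)\big)=D(t,v)\,dq_{tv}(v)=2t\,D(t,v)\,q(v).
$$
Hence $D(1,v)f(v)=\big(\int_0^12t\,D(t,v)\,dt\big)\,q(v)$. Both matrices in
this identity equal $1$ at $v=0$.
\end{proof}

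\begin{proposition}\label{prop.local}
Let $Z$ be a proper Hamiltonian $G$-locus and $x\in Z$. Some invariant
neighborhood of $x$ in $Z$ is isomorphic to the zero locus of a tube.
\end{proposition}

\begin{proof}
Let $K=G_x$, a compact group, with Haar measure of total mass one. In the
first three steps we work with germs at $x$.

\emph{Step 1: removing the regular equations.} By (H3), $df_\xi$ vanishes at
$x$ for $\xi\in\fk$. So $W=\{y_1=\dots=y_c=0\}$ is a submanifold with
$T_xW=T_xZ$. Any smooth retraction $r$ of $M$ onto $W$ is congruent to the
identity. Hence the inclusion of $(W,\I|_W)$ into $(M,\I)$ is an isomorphism
of germs of loci, with inverse $r$. We use it to transport the action, near
$K\times\{x\}$, to $W$, and we keep the names $a$, $\I$, $\omega$, $f_\xi$
for the resulting objects on $W$. Condition (H1) persists by
Lemma~\ref{lem.class}, condition (H2) is unchanged, and
$\iota_{\xi_W}\omega\equiv df_\xi$ because $\xi_W\equiv\xi_M|_W$. Now $\I$ is
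generated by the $f_\xi$, so all its elements vanish to second order at $x$.

\emph{Step 2: making $K$ act.} Identify $(W,x)$ with $(T_xZ,0)$ by a chart
whose derivative is the identity. A convex combination of congruent maps is
congruent to each of them. So a partition of unity on $K$ gives a single
representative $(k,w)\mapsto a_k(w)$ of the action on a neighborhood of
$K\times\{0\}$ in $K\times W$. The derivative of $a_k$ at $0$ is the linear
action of $k$ on $T_xZ$. Put
$$
b(w)=\int_Kk^{-1}a_k(w)\,dk .
$$
Then $b(0)=0$ and $db_0=\id$. As functions of $(l,w)\in K\times W$,
$$
b(a_l(w))\equiv\int_Kk^{-1}a_{kl}(w)\,dk=l\,b(w).
$$
We take $b$ as a new chart. The action of $K$ on the locus is then
represented by the linear action. In particular the linear action preserves
$\I$.

\emph{Step 3: the slice.} By (H1) the action of $K$ on $T_xZ$ preserves
$\omega_x$, and so it preserves its kernel $\fg\cdot x$. Choose an invariant
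complement $V$ of $\fg\cdot x$, and view it as a submanifold of $W$. Let
$\J=\I|_V$ and $\omega_0=\omega|_V$. By (H2), $\omega_0$ is symplectic near
$0$. Restrict (H1) to $K\times V$ and use a partition of unity on $K$. We get
$k^*\omega_0-\omega_0=d\beta_k$, where $\beta_k$ is a smooth family of one
forms that is $\equiv0$ on $K\times V$. Therefore
$$
\omega_1:=\int_Kk^*\omega_0\,dk=\omega_0+d\beta,\qquad\beta\equiv0 .
$$
The form $\omega_1$ is invariant and closed. It equals $\omega_0$ at the
origin, because $\beta$ vanishes there to second order.

For $\xi\in\fk$ put $f'_\xi=f_\xi|_V-\beta(\xi_V)$. Since $\beta\equiv0$ and
$\xi_V(0)=0$, the map $f'$ is obtained from $f|_V$ by multiplying by a matrix
that equals $1$ at the origin. So the $f'_\xi$ generate $\J$. Since $\xi_V$
preserves $\J$ we have $\mathcal L_{\xi_V}\beta\equiv0$, and so
$$
\iota_{\xi_V}\omega_1
=\iota_{\xi_V}\omega_0+\mathcal L_{\xi_V}\beta-d(\beta(\xi_V))
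\equiv df'_\xi .
$$
By the equivariant Darboux theorem, after a $K$-equivariant change of
coordinates on $V$ the form $\omega_1$ is a constant form $\omega_V$. The
last congruence then reads $d\mu_V\equiv df'$. By Lemma~\ref{lem.ray}, $\J$
is generated by the components of $\mu_V$.

To sum up, let $S_\epsilon$ be the locus defined by $\mu_V$ in a small
invariant ball $V_\epsilon\subset V$. We have constructed a $K$-equivariant
morphism $j:S_\epsilon\to Z$ with $j^*\omega\sim\omega_V$.

\emph{Step 4: spreading out by $G$.} By (\ref{eq.mgs}), the ideal of the zero
locus of the tube built from $K$ and $V$ is generated, in local
trivializations, by the components of $\eta$ and of $\mu_V$. So this locus is
isomorphic to the locus $G\times_KS_\epsilon$ in the manifold
$G\times_KV_\epsilon$. Define a morphism
$$
\Phi:G\times_KS_\epsilon\to Z,\qquad[g,v]\mapsto a(g,j(v)),
$$
by letting $g$ run through local sections of $G\to G/K$. Different sections
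give congruent maps, since $a$ is an action and $j$ is $K$-equivariant. For
the same reason $\Phi$ is $G$-equivariant. In the trivialization given by a
section, (H1) yields $\Phi^*\omega\sim j^*\omega\sim\omega_V$. By fact 2 the
form of the tube is also equivalent to $\omega_V$. It remains to show that
$\Phi$ is an isomorphism onto an open subset when $\epsilon$ is small.

Near $[e,0]$ the morphism $\Phi$ is represented by
$$
\varphi:\fm\times V\to W,\qquad\varphi(\zeta,v)=a(\exp\zeta,j(v)).
$$
This is a local diffeomorphism, because $T_xW=\fg\cdot x\oplus V$. The ideal
of the source, which we again call $\J$, is generated by the $f_\xi\circ j$.
Let $\J'\subset\J$ be the ideal generated by the $f_\xi\circ\varphi$, and put
$\varphi'(\zeta,v)=a(\exp(-\zeta),\varphi(\zeta,v))$. Since $a$ is a morphism,
$f_\xi\circ\varphi'\in\J'$. Since $a$ is an action, $\varphi'\equiv j$ modulo
$\J$. As $df_\xi$ vanishes at $x$, Hadamard's lemma gives
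$f_\xi\circ\varphi'-f_\xi\circ j\in\mathfrak n\J$, where $\mathfrak n$ is the
maximal ideal of the ring of germs at the origin. Thus
$\J=\J'+\mathfrak n\J$, and $\J=\J'$ by Nakayama's lemma.

So $\Phi$ is an isomorphism of loci near $[e,0]$. By equivariance it is a
local isomorphism everywhere if $\epsilon$ is small. By fact 3 it is
injective after a further decrease of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exist}]
Call an open set $U\subset Z/G$ \emph{good} if the part $Z_U$ of $Z$ over it
is isomorphic to the zero locus of a proper Hamiltonian $G$-manifold. The
good sets cover $Z/G$ by Proposition~\ref{prop.local}. An open subset of a
good set is good, since we may delete a closed invariant subset of the zero
level. A countable disjoint union of good sets is good. By fact 4 it suffices
to show that the union of two good sets $U_1$, $U_2$ is good.

Let $N_1$, $N_2$ be the corresponding manifolds, and identify their zero loci
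with $Z_{U_1}$, $Z_{U_2}$. Theorem~\ref{thm.unique} gives invariant open sets
$O_i\subset N_i$ with $O_i\cap Z_{U_i}=Z_{U_1\cap U_2}$, and an isomorphism
of Hamiltonian $G$-manifolds $\Psi:O_1\to O_2$ that represents the identity
of $Z_{U_1\cap U_2}$. We shall glue along $\Psi$, after shrinking to make the
result Hausdorff.

Choose a continuous function $\kappa$ on $U_1\cup U_2$ that is $0$ on
$U_1\setminus U_2$ and $1$ on $U_2\setminus U_1$. By Tietze's theorem
$\kappa|_{U_i}$ extends to a continuous function $\kappa_i$ on $N_i/G$, which
we also view as a function on $N_i$. Shrink $O_1$ and $O_2$ so that
$|\kappa_1-\kappa_2\circ\Psi|<1/4$ on $O_1$. Then replace $N_1$ by
$O_1\cup\{\kappa_1<1/3\}$ and $N_2$ by $O_2\cup\{\kappa_2>2/3\}$. No point of
the zero levels has been removed.

The graph of the induced map $O_1/G\to O_2/G$ is now closed in
$N_1/G\times N_2/G$. Indeed, a point $(q_1,q_2)$ of its closure satisfies
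$|\kappa_1(q_1)-\kappa_2(q_2)|\le1/4$. Hence $q_1\in O_1/G$ or
$q_2\in O_2/G$, and the point lies on the graph by continuity of $\Psi$ or of
$\Psi^{-1}$.

Let $N=N_1\cup_\Psi N_2$. We have shown that $N/G$ is Hausdorff. Two points
of one orbit lie in the same open set $N_i$, so $N$ is Hausdorff too. If
$m_j\to m$ and $g_jm_j\to m'$ in $N$, then $m$ and $m'$ lie on one orbit,
hence in one $N_i$, and so a subsequence of $g_j$ converges. Thus $N$ is a
proper Hamiltonian $G$-manifold, and its zero locus is $Z_{U_1\cup U_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Proposition~\ref{prop.fiber} and Theorem~\ref{thm.exist} give a proper
Hamiltonian $G$-manifold $(N,\omega_N,\mu)$ and an isomorphism of Hamiltonian
loci $\psi:\mu^{-1}(0)\to Z$. In particular $\psi$ is an equivariant
homeomorphism, so it induces a homeomorphism $N_0\to M_\alpha$ that matches
the pieces. Both $\psi$ and its inverse extend locally to smooth maps. By
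fact 1, $C^\infty(M_\alpha)$ therefore corresponds to
$C^\infty(N)^G|_{\mu^{-1}(0)}$.

At each point $z$ the derivative of $\psi$ is a $G_z$-equivariant isomorphism
$\ker d\mu_z\to\ker dF_{\psi(z)}$. It preserves the two forms by
Lemma~\ref{lem.class}. So it identifies the representations $V$ in
assertion~3. It also follows that $\psi$ embeds each orbit type submanifold
of $\mu^{-1}(0)$ into $M$, and pulls $\omega$ back to $\omega_N$ on it.
Assertions 1--3 for $M_\alpha$ are now the known assertions for $N_0$.
\end{proof}

\Remark Theorem~\ref{thm.main} contains the theorem of Bates and Lerman.
Suppose that a group $H$ acts properly on $M$ and that
$\mathcal O=H\cdot\alpha$ is locally closed. Then $H_\alpha$ acts properly on
$Z$. The orbit is embedded, so $H\to\mathcal O$ has continuous local
sections, and the natural bijection $M_\alpha\to F^{-1}(\mathcal O)/H$ is a
homeomorphism. By \cite[Proposition 13]{BL}, near $x$ the fiber $Z$ is swept
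out by $H_\alpha$ from its intersection with a slice for $H$. So the two
spaces have the same pieces and, by averaging on this slice, the same germs
of smooth functions. The reduced forms of \cite{BL} are induced by
$\omega-F^*\omega_{\mathcal O}$, which agrees with $\omega$ on $\ker dF$.

\Remark By (\ref{eq.dim}) the manifold $N$ has dimension
$\dim M-\dim\mathcal O$, since
$\dim N=\dim\ker d\mu_z+\dim\fg\cdot z$. For a group action it plays the part
of the symplectic cross-section used at the end of \cite{BL}. That
construction needs an $H_\alpha$-invariant complement to
$T_\alpha\mathcal O$, which may fail to exist. The manifold $N$ exists
without one.

\subsection*{Compact groups suffice}

Assertion 3 of Theorem~\ref{thm.main} presents $M_\alpha$ locally as a
reduction by a compact group that depends on the point. In fact one compact
group and one manifold serve for the whole space.

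\begin{theorem}\label{thm.compact}
Under the hypothesis of Theorem~\ref{thm.main}, the reduced space $M_\alpha$
is isomorphic to the reduced space at zero of a Hamiltonian $U(n)$-manifold,
where $2n=\dim M-\dim\mathcal O$.
\end{theorem}

\begin{proof}
We have seen that $M_\alpha\cong N_0$ for a proper Hamiltonian $G$-manifold
$N$ of dimension $2n$. Choose an invariant adapted almost complex structure
on $N$. Let $\pi:R\to N$ be the bundle of unitary frames and $\theta$ a
$G$-invariant connection on it. On $R\times\mathfrak u(n)^*$, with second
coordinate $\nu$, the closed form
$$
\pi^*\omega_N-d\langle\nu,\theta\rangle
$$
is invariant under $G\times U(n)$. It is nondegenerate on an invariant
neighborhood $\tilde N$ of $R\times\{0\}$. The action on $\tilde N$ is proper
and Hamiltonian. The momentum map of $U(n)$ is $-\nu$, and that of $G$ is
$\tilde\mu_\xi=\pi^*\mu_\xi+\langle\nu,\theta(\xi_R)\rangle$.

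An element of $G$ that fixes a frame at $z$ is an isometry fixing $z$ and
$T_zN$, so it fixes the component of $z$ in $N$ pointwise. Hence all points
of $\tilde N$ over this component have the same stabilizer $L$ in $G$. Thus
the orbit type for $G$ is locally constant on $\tilde N$. It follows that
$\tilde\mu^{-1}(0)$ is a closed submanifold and that
$N'=\tilde\mu^{-1}(0)/G$ is a symplectic manifold. The group $U(n)$ acts on
$N'$ with momentum map induced by $-\nu$.

Put $Y=\pi^{-1}(\mu^{-1}(0))\times\{0\}$. As topological spaces, both $N_0$
and $N'_0$ are $Y/(G\times U(n))$. A function is smooth for either of them
exactly when its pull-back to $Y$ extends to an invariant smooth function on
$\tilde N$. For $N_0$ this is seen by pulling back from $N$ and by
restricting to $R\times\{0\}$. For $N'_0$ it follows from fact~1 applied to
$\tilde\mu^{-1}(0)$.

The stabilizer in $U(n)$ of the class of a frame at $z\in\mu^{-1}(0)$ is
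isomorphic to $G_z/L$. For $z'$ in a small slice at $z$ we have
$L\subset G_{z'}\subset G_z$. A compact Lie group is not isomorphic to a
proper closed subgroup of itself. So $G_{z'}$ is conjugate to $G_z$ if and
only if $G_{z'}/L$ is isomorphic to $G_z/L$. By the slice theorem in $N'$,
this holds if and only if the corresponding stabilizers in $U(n)$ are
conjugate. Hence the two orbit type decompositions have the same germs, and
so the same pieces. Finally, the two symplectic forms on a piece both pull
back to $\pi^*\omega_N$ on the part of $Y$ above it.
\end{proof}

\Remark The manifold $N'$ is in general not compact, and we do not claim that
its momentum map is proper.

\section*{Appendix}

Here we prove Theorem~\ref{thm.unique}. Let $(N,\omega,\mu)$ and
$(N',\omega',\mu')$ be proper Hamiltonian $G$-manifolds with zero loci $Z$
and $Z'$, and let $\psi:Z\to Z'$ be an isomorphism of Hamiltonian loci.
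Congruences are taken modulo the ideal $\I$ generated by the components of
$\mu$. The first lemma replaces the relative Poincar\'e lemma, which is not
available for a singular $Z$.

\begin{lemma}\label{lem.prim}
Let $\delta$ be an invariant closed two form on $N$ with $\delta\sim0$. Then
on an invariant neighborhood of $Z$ we have $\delta=d\beta$, with $\beta$
invariant and $\beta\equiv0$.
\end{lemma}

\begin{proof}
We first work in a tube $G\times_KB$ around a point $z=[e,0]$ of $Z$, and
shrink $B$ when necessary. Note that an invariant form that is $\equiv0$ near
$z$ is $\equiv0$ on a smaller tube. Let $h_t[g,b]=[g,tb]$, let $E$ be the
Euler vector field of the fibers, and let
$$
\mathcal H\gamma=\int_0^1t^{-1}h_t^*(\iota_E\gamma)\,dt .
$$
The operator $\mathcal H$ preserves invariance, and
$d\mathcal H+\mathcal Hd=1-h_0^*$. In a local trivialization $\I$ is
generated by the components of $\eta$ and $\mu_V$, which are homogeneous of
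degrees $1$ and $2$. Hence $E$ preserves $\I$, and for germs at $z$
\begin{equation}\label{eq.rad}
u\in\I\quad\Longrightarrow\quad\int_0^1t^{-1}h_t^*u\,dt\in\I .
\end{equation}

(a) \emph{An invariant closed one form $\gamma\equiv0$ on the tube is $du$,
with $u$ invariant and $u\in\I$.} Indeed $h_0^*\gamma=0$, so we can take
$u=\mathcal H\gamma$ and apply (\ref{eq.rad}).

(b) \emph{The lemma holds on a small tube.} The restriction of $\delta$ to
$B$ is $d\beta_0$ with $\beta_0\equiv0$. By averaging we may take $\beta_0$
to be $K$-invariant. Let $\beta_1$ be the invariant one form on the tube that
restricts to $\beta_0$ on $B$ and, at the points of $B$, vanishes on $\xi_N$
for $\xi\in\fm$. Its coefficients are combinations of those of $\beta_0$, so
$\beta_1\equiv0$. The form $\delta'=\delta-d\beta_1$ pulls back to zero on
the fibers of the tube. It is equivalent to zero, so it also pulls back to
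zero on the orbit $G\cdot z\subset Z$. Hence $\delta'=d\mathcal H\delta'$,
and $\mathcal H\delta'$ vanishes on vectors tangent to the fibers.

Near $z$ write $\delta'=d\beta'$ with $\beta'\equiv0$. For $\xi\in\fg$ the
fields $E$ and $\xi_N$ commute and preserve $\I$, so
$$
\delta'(E,\xi_N)=E(\beta'(\xi_N))-\xi_N(\beta'(E))\in\I .
$$
Since $h_t$ is equivariant,
$(\mathcal H\delta')(\xi_N)=\int_0^1t^{-1}h_t^*(\delta'(E,\xi_N))\,dt$, and
this lies in $\I$ by (\ref{eq.rad}). The fields $\xi_N$ and the fiber
directions span the tangent bundle, so $\mathcal H\delta'\equiv0$. We take
$\beta=\beta_1+\mathcal H\delta'$.

(c) To globalize, consider on $Z/G$ the sheaf $\mathcal S$ of germs, along
orbits, of invariant functions $u$ on $N$ with $u\equiv0$ and $du\equiv0$. It
is a module over the invariant smooth functions, so it is fine and
$H^1(Z/G,\mathcal S)=0$. By (a) and (b), the germs of invariant primitives
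$\beta\equiv0$ of $\delta$ form a torsor under $\mathcal S$, acting by
$\beta\mapsto\beta+du$. This torsor therefore has a global section. A section
of a sheaf over the closed subset $Z/G$ of the metrizable space $N/G$ extends
to a neighborhood \cite[II.3.3]{God}. This gives the required form.
\end{proof}

A \emph{lift} of $\psi$ over an open set $U\subset Z/G$ is an equivariant
smooth map $\Psi:O\to N'$ that represents $\psi$, where $O\subset N$ is open
and invariant and $O\cap Z=Z_U$. It is \emph{symplectic} if
$\Psi^*\omega'=\omega$.

\begin{lemma}\label{lem.moser}
Let $\Psi$ be a lift over $U$ such that
$\omega_t=(1-t)\omega+t\Psi^*\omega'$ is nondegenerate at the points of $Z_U$
for all $t\in[0,1]$. Then there is a symplectic lift over $U$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.prim} to the manifold $O$. On an invariant neighborhood
of $Z_U$ the forms $\omega_t$ are nondegenerate and
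$\Psi^*\omega'-\omega=d\beta$, with $\beta$ invariant and $\equiv0$. Define
$X_t$ by $\iota_{X_t}\omega_t=-\beta$. This field is invariant and vanishes
on $Z_U$. So its flow $\varphi_t$ is defined up to time one on an invariant
neighborhood of $Z_U$. It is equivariant, and
$\varphi_1^*\Psi^*\omega'=\omega$.

We must check that $\Psi\circ\varphi_1$ still represents $\psi$. Near a point
of $Z_U$ we can write $X_t=\sum\mu_iY_{i,t}$, with $Y_{i,t}$ smooth. Hence
$t\mapsto\mu(\varphi_t(m))$ satisfies a homogeneous linear differential
equation whose coefficients are smooth in $(t,m)$. So
$\mu\circ\varphi_t=D_t\,\mu$ for a smooth matrix $D_t$. In a chart, then,
$\varphi_1-\id=\int_0^1X_t\circ\varphi_t\,dt\equiv0$.
\end{proof}

For $z\in Z$ the space $C=T_zZ=(\fg\cdot z)^\omega$ is coisotropic in $T_zN$.
Likewise $C'=T_{\psi(z)}Z'$ is coisotropic. By Lemma~\ref{lem.class} the
derivative $\ell:C\to C'$ of $\psi$ is an isomorphism that preserves the two
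forms. Let $\mathcal A_z$ be the set of linear symplectic isomorphisms
$T_zN\to T_{\psi(z)}N'$ that extend $\ell$.

\begin{lemma}\label{lem.convex}
The set $\mathcal A_z$ is nonempty, closed and convex.
\end{lemma}

\begin{proof}
We have $\dim T_zN=\dim C+\dim\ker(\omega|_C)$, and similarly for $N'$. So
the two tangent spaces have the same dimension, and $\mathcal A_z$ is
nonempty by Witt's extension theorem. It is clearly closed. Let
$L_0,L_1\in\mathcal A_z$ and $D=L_1-L_0$. For $c\in C$ and any $v$ we have
$\omega'(Dv,\ell c)=\omega(v,c)-\omega(v,c)=0$. So the image of $D$ lies in
the isotropic space $(C')^{\omega'}$. Therefore $(L_0+tD)^*\omega'$ is an
affine function of $t$. It equals $\omega$ at $t=0$ and $t=1$, hence for all
$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.unique}]
We apply fact 4 to the family of open sets of $Z/G$ over which there is a
symplectic lift. This family is closed under passing to open subsets. It is
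closed under countable disjoint unions, because disjoint open subsets of
$Z/G$ have disjoint open neighborhoods in the metrizable space $N/G$.

\emph{The family covers $Z/G$.} Take a tube $G\times_KB$ around $z\in Z$, so
that $T_zN=C\oplus\fm^*$. By Lemma~\ref{lem.convex} and averaging, there is a
$K$-equivariant $L\in\mathcal A_z$. Identify a neighborhood of $\psi(z)$,
$K$-equivariantly, with a neighborhood of $0$ in $T_{\psi(z)}N'$ by the
exponential map of an invariant metric. Restrict a representative of $\psi$
to $B$ and average it over $K$. Since $\psi$ is an equivariant morphism, the
resulting $K$-equivariant map $\psi_B$ is congruent to the restriction we
started with. The components of $\eta$ lie in $\I$, so the same is true of
$$
\tilde\psi_B(\eta,v)=\psi_B(\eta,v)+\big(L-(d\psi_B)_0\big)(\eta,0).
$$
After shrinking $B$, put $\Psi[g,b]=g\cdot\tilde\psi_B(b)$. By equivariance
of $\psi$ this is a lift. Its derivative at $z$ is $\ell$ on $C$ and $L$ on
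$\fm^*$, so it is $L$. Hence $\Psi^*\omega'=\omega$ at $z$, and
Lemma~\ref{lem.moser} applies on a smaller tube.

\emph{The family is closed under unions of two sets.} Let
$\Psi_i:O_i\to N'$, $i=0,1$, be symplectic lifts over $U_i$. Choose an
invariant partition of unity $\{1-\kappa,\kappa\}$ on $O_0\cup O_1$
subordinate to $\{O_0,O_1\}$. An invariant metric on $N'$ gives an
equivariant smooth interpolation
$c_t(w_0,w_1)=\exp_{w_0}(t\exp_{w_0}^{-1}w_1)$ on an invariant neighborhood
of the diagonal. The $\Psi_i$ agree on $Z_{U_0\cap U_1}$. So
$$
\Psi(m)=c_{\kappa(m)}\big(\Psi_0(m),\Psi_1(m)\big)
$$
is defined on an invariant neighborhood of that set. Extend it by $\Psi_0$
off the support of $\kappa$, and by $\Psi_1$ off the support of $1-\kappa$.
Since $\Psi_1\equiv\Psi_0$ on the overlap, there we have
$\Psi\equiv c_\kappa(\Psi_0,\Psi_0)=\Psi_0$. So $\Psi$ is a lift over
$U_0\cup U_1$. At a point $z$ of the zero level,
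$$
d\Psi_z=(1-\kappa(z))\,(d\Psi_0)_z+\kappa(z)\,(d\Psi_1)_z ,
$$
which lies in $\mathcal A_z$ by Lemma~\ref{lem.convex}. Thus
$\Psi^*\omega'=\omega$ at these points, and Lemma~\ref{lem.moser} applies
again.

By fact 4 there is a symplectic lift $\Psi:O\to N'$ over all of $Z/G$. Near
$Z$ it is a local diffeomorphism, and it restricts to an equivariant
homeomorphism $Z\to Z'$. By fact 3 it is an open embedding on a tube around
each orbit in $Z$. Replace $O$ by the union of these tubes. The induced map
$O/G\to N'/G$ is then a local homeomorphism of metrizable spaces that maps
the closed set $Z/G$ homeomorphically onto the closed set $Z'/G$. As in the
proof of the tubular neighborhood theorem, such a map is injective on a
neighborhood of $Z/G$. Since $\Psi$ is injective on each orbit, it is
injective on the preimage of this neighborhood. Finally $\mu'\circ\Psi-\mu$
is locally constant and vanishes on $Z$. So it vanishes on an invariant
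neighborhood of $Z$.
\end{proof}

\end{document}
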